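\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\GTop}{\mathrm{G/Top}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{The Two-Sphere Does Not Cancel\\ from Symplectic Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct closed symplectic manifolds which are homeomorphic and not
diffeomorphic, but whose products with the two-sphere are symplectically
deformation equivalent.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ and $X'$ be closed symplectic manifolds. They are \emph{deformation
equivalent}, written $X\sim X'$, if there is a diffeomorphism between them
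under which their forms are joined by a path of symplectic forms. The
cancellation problem for the two-sphere asks whether
\begin{equation}\label{cancel}
X\times S^2\sim X'\times S^2
\quad\Longrightarrow\quad
\mbox{$X$ and $X'$ are diffeomorphic.}
\end{equation}
For homeomorphic four-manifolds, this is the open half of Donaldson's
four-six question (see \cite{MS}, \cite{HW}). We shall show that in higher
dimensions (\ref{cancel}) is false.

Here is the simplest example. Let $V$ be a surface of genus two and put
$B=S^2\times T^2\times V$. We take for $X$ and $X'$ the projectivizations of
two $SU(2)$-bundles over $B$. They have the same Chern classes and differ by a
twist of order two on the top cell. The manifolds $X\times S^2$ and
$X'\times S^2$ are then bundles over
\[
S^2\times S^2\times T^2\times V,
\]
which is a sphere bundle in two ways. We may rotate either sphere by an amount
depending on all the other coordinates. This preserves the deformation class
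of the symplectic form, because the sphere being rotated can first be made
small. Three such rotations, acting on the two spheres alternately, carry one
$SU(2)$-bundle to the other. On the other hand, a calculation in real
$K$-theory shows that the eight-manifolds $X$ and $X'$ are not diffeomorphic.

More generally, we can replace $T^2$ by a symplectic nilmanifold $W$ with
torsion-free $H_1(W;\Z)$, together with a map $u:W\to T^2$. Let $L$ be the
pullback under $u$ of the complex line bundle of degree one. We obtain homotopy
equivalent symplectic manifolds $X$ and $X'$, of dimension $\dim W+6$, with
three properties:
\begin{itemize}
\item $X\times S^2\sim X'\times S^2$;
\item if the real bundle underlying $L$ is not stably trivial, then $X$ and
$X'$ are not diffeomorphic;
\item if $w_2(L)=0$ and $\dim W\geq4$, then $X$ and $X'$ are homeomorphic.
\end{itemize}
The two conditions on $L$ can be met simultaneously. Thus \emph{(\ref{cancel})
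fails in every even dimension at least $8$, and it fails for homeomorphic
manifolds in every even dimension at least $16$} (Theorem~\ref{main}).

The earlier work on (\ref{cancel}) concerns four-manifolds and supports it.
Ruan \cite{Ruan}, Ruan and Tian \cite{RT}, and Ionel and Parker \cite{IP}
found exotic pairs whose products with $S^2$ are diffeomorphic but not
deformation equivalent. Hirschi and Wang \cite{HW} disproved the other half of
Donaldson's question. They also showed that simply connected four-manifolds
with $X\times S^2\sim X'\times S^2$ have the same Gromov-Witten invariants
and, if $b_2^+\geq2$, the same Seiberg-Witten invariants. We know of no
previous counterexample to (\ref{cancel}) in any dimension. Our examples are
not simply connected, and they do not decide the four-dimensional question.
Nor do we assert that the two products are symplectomorphic.

Several ingredients are borrowed. The rotations are variants of the twists
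with which McDuff \cite{McD} produced forms that are deformation equivalent
but not isotopic. The twist of order two on rank two bundles is that of Atiyah
and Rees \cite{AR}; Kuroki and Suh \cite{KuS} used it to distinguish
projective bundles over $\mathbb{CP}^3$. Pinch maps built from the square of
the Hopf map, and their non-trivial normal invariants, are familiar in surgery
theory (see \cite{CH}). What we add is that rotations can move such a pinch
from one sphere to another within a symplectic deformation class, and that the
pinch cannot be undone without the extra sphere.

The first of these facts is Theorem~\ref{stable} and the second is
Theorem~\ref{distinct}. In the last section we treat homeomorphisms and
construct $W$.

\section{Twisted Sphere Bundles}

We recall Thurston's construction \cite{Th}. Let $\pi:X\to B$ be a smooth
bundle of oriented two-spheres over a closed symplectic manifold
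$(B,\omega)$. The closed two-forms $\vartheta$ on $X$ which are positive on
the fibres form a convex set. It is non-empty, because the Euler class of the
vertical tangent bundle is positive on a fibre. If $\omega$ and $\vartheta$
range over compact families, then $\pi^*\omega+\varepsilon\vartheta$ is
symplectic for all sufficiently small $\varepsilon>0$. So a \emph{deformation
class} on $B$, by which we mean a path component of the space of symplectic
forms, determines one on $X$. We always give $X$ this class.

Two properties follow from the definition. First, an isomorphism of oriented
sphere bundles preserves the deformation classes if the diffeomorphism which it
covers does. Second, for the bundles $B\times S^2\to B$ and
$X\times S^2\to B\times S^2$ we obtain the classes of the product forms.

Let $S^3$ be the group of unit quaternions. It acts by conjugation on the
sphere $S$ of imaginary unit quaternions, and we write the action as
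$q\cdot y$. Fix a point $o\in S$, with stabilizer the circle $U$. The orbit map
$q\mapsto q\cdot o$ is the Hopf map. Put $\T=\mathbb{R}/\Z$ and choose a smooth
map
\[
g:S\times\T\longrightarrow S^3
\]
of degree one with $g(o,\theta)=g(y,0)=1$. It induces a homotopy equivalence
$S\wedge\T\to S^3$. Define the \emph{pinch} $f:S\times\T^2\to S$ by
\begin{equation}\label{pinch}
f(y,s,t)=\kappa_0(y,s,t)\cdot y,\qquad
\kappa_0(y,s,t)=g\bigl(g(y,t)\cdot o,\,s\bigr)^{-1}.
\end{equation}
Note that $\kappa_0=1$ if $y=o$, if $s=0$, or if $t=0$.

Let $V$ be a closed symplectic surface of genus two. Write $V=D\cup V^\circ$,
where $D$ is a closed disc and $V^\circ$ is the closure of its complement, and
identify the common boundary with $\T$. Let $W$ be a closed connected
symplectic manifold and $u:W\to\T^2$ a smooth map. Put
\[
B=S\times W\times V,\qquad p(y,m)=f(y,u(m))\quad(y\in S,\ m\in W).
\]
We define two principal $S^3$-bundles $P$ and $P'$ over $B$. Both are trivial
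over $S\times W\times D$ and over $S\times W\times V^\circ$. At the boundary
point $(y,m,\theta)$ one passes from the first trivialization to the second by
left multiplication with
\[
g(y,\theta)\quad\mbox{for $P$},\qquad
g(p(y,m),\theta)\quad\mbox{for $P'$}.
\]
Our manifolds are the associated bundles with fibre $S$,
\[
X=P/U,\qquad X'=P'/U.
\]
We have $X=Q\times W$, where $Q$ is the sphere bundle over $S\times V$ with
clutching function $g$.

The map $(y,m)\mapsto(p(y,m),m)$ has degree one on every fibre of
$S\times W\to W$, so it is a homotopy equivalence. Its product with the
identity of $V$ pulls $P$ back to $P'$. Hence it is covered by a homotopy
equivalence
\[
F:X'\longrightarrow X.
\]

\begin{theorem}\label{stable}
For all $W$ and $u$ we have $X\times S\sim X'\times S$.
\end{theorem}

For the proof, consider the following diffeomorphisms of
$M=S\times S\times\T^2$:
\begin{align*}
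G(y,z,s,t)&=(g(z,s)\cdot y,\ z,\ s,\ t),\\
H(y,z,s,t)&=(y,\ g(y,t)\cdot z,\ s,\ t).
\end{align*}
The first component $h:M\to S$ of $G^{-1}HG$ is $h=\kappa\cdot y$, where
\begin{equation}\label{kappa}
\kappa=g(z',s)^{-1}g(z,s),\qquad z'=g\bigl(g(z,s)\cdot y,\,t\bigr)\cdot z.
\end{equation}
We shall compare $h$ with $f$, regarded as a function on $M$ which does not
depend on $z$.

\begin{lemma}\label{susp}
The suspension $\Sigma:\pi_6(S^2)\to\pi_7(S^3)$ is zero.
\end{lemma}

\begin{proof}
We use the groups $\pi_6(S^3)=\Z/12$, $\pi_8(S^5)=\Z/24$ and
$\pi_8(S^4)=(\Z/2)^2$, for which see \cite{Toda}. Every element of
$\pi_6(S^2)$ has the form $\eta_2\circ\beta$, where $\eta_2$ is the Hopf map
and $\beta\in\pi_6(S^3)$. The order of $\Sigma^2\beta$ divides $12$, so
$\Sigma^2\beta$ is divisible by two. Therefore $\Sigma^2(\eta_2\circ\beta)$ is
divisible by two, and hence zero. Finally,
$\Sigma:\pi_7(S^3)\to\pi_8(S^4)$ is injective, because $S^3$ is a group.
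\end{proof}

\begin{proposition}\label{clutch}
The maps $g(h,\theta)$ and $g(f,\theta)$ from $M\times\T$ to $S^3$ are
homotopic.
\end{proposition}

\begin{proof}
Give $M$ the product of the cell structures on its four factors which have two
cells each. There is one $6$-cell, and the $5$-skeleton is
\[
M^{(5)}=\{y=o\}\cup\{z=o\}\cup\{s=0\}\cup\{t=0\}.
\]
By (\ref{pinch}) and (\ref{kappa}) we have $\kappa=\kappa_0$ on the last three
of these sets. What remains of $M^{(5)}$ is the open $4$-cell of
$\{y=o\}=S\times\T^2$, and there $\kappa_0=1$.

On $\{y=o\}$ we have $z'=z$ whenever $z=o$, $s=0$ or $t=0$. So the two maps
$(z',s)$ and $(z,s)$ from $\{y=o\}$ to $S\times\T$ agree outside the open
$4$-cell. Their difference is an element of $\pi_4(S\times\T)=\pi_4(S)$. This
group is killed by $g$, since $g$ is constant on $S\times\{0\}$. Thus
$g(z',s)$ and $g(z,s)$ are homotopic relative to the $3$-skeleton, and $\kappa$
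is homotopic to $1$ on $\{y=o\}$ relative to the $3$-skeleton. It follows that
$\kappa\simeq\kappa_0$ on $M^{(5)}$, and so $h\simeq f$ on $M^{(5)}$.

After a homotopy of $h$, the maps $h$ and $f$ agree on $M^{(5)}$ and differ by
an element of $\pi_6(S)$. Let $\hat g:S\to\Omega S^3$ be the adjoint of $g$. On
homotopy groups it induces the suspension, followed by an isomorphism. By
Lemma~\ref{susp} it kills the difference. Hence
$\hat g\circ h\simeq\hat g\circ f$, and taking adjoints gives the proposition.
\end{proof}

Now substitute $(s,t)=u(m)$ in the formulas for $G$ and $H$. They become
diffeomorphisms of $B\times S$, where $z$ is the coordinate on the last factor.
Each is an automorphism of a trivial bundle of oriented spheres, covering the
identity of the base. For $G$ the fibre coordinate is $y$, and for $H$ it is
$z$. Both bundle structures determine the deformation class of the product
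form. So $G$ and $H$ preserve this class, and so does $\Phi=G^{-1}HG$.

The map $\Phi$ commutes with the projection to $V$. Therefore
$\Phi^*(P\times S)$ has clutching function $g(h(y,z,u(m)),\theta)$, and
Proposition~\ref{clutch} gives
\[
\Phi^*(P\times S)\cong P'\times S.
\]
We may take this isomorphism to be smooth. Dividing by $U$, we obtain an
isomorphism of oriented sphere bundles
\[
\begin{array}{ccc}
X'\times S&\longrightarrow&X\times S\\
\downarrow&&\downarrow\\
B\times S&\stackrel{\Phi}{\longrightarrow}&B\times S.
\end{array}
\]
It preserves the deformation classes because $\Phi$ does.
Theorem~\ref{stable} is proved.

\section{Smooth Structures}

A \emph{nilmanifold} is the quotient of a connected, simply connected nilpotent
Lie group by a lattice. It is closed, aspherical and parallelizable. By
Malcev's theorem \cite{Mal}, every automorphism of its fundamental group is
induced by a diffeomorphism. As in the introduction, $L$ is the pullback under
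$u$ of the complex line bundle of degree one on $\T^2$. Write $L_{\mathbb R}$
for the underlying real bundle and put
\[
\ell=[L_{\mathbb R}]-2\in KO^0(W).
\]

\begin{theorem}\label{distinct}
Let $W$ be a nilmanifold such that $H_1(W;\Z)$ is torsion-free. If $X$ and
$X'$ are diffeomorphic, then $\ell=0$.
\end{theorem}

We start with some rules of calculation. Let
$\eta\in KO^{-1}(\mathrm{pt})$ be the class of the Hopf map. Recall that
$2\eta=0$, that $\eta^2$ generates $KO^{-2}(\mathrm{pt})=\Z/2$, and that
$KO^{-3}(\mathrm{pt})=0$. In particular, signs may be ignored in multiples of
$\eta$. Choose generators
\[
\iota\in\widetilde{KO}{}^3(S^3),\qquad
\sigma\in\widetilde{KO}{}^2(S),\qquad
\tau\in\widetilde{KO}{}^1(\T)
\]
such that $g^*\iota=\sigma\times\tau$. For maps $q$, $y$, $\theta$ from a
finite complex $Z$ to $S^3$, $S$, $\T$, respectively, write
$\cl q=q^*\iota$, $\cl y=y^*\sigma$ and $\cl\theta=\theta^*\tau$.

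\begin{lemma}\label{rules}
We have
\[
\cl{qq'}=\cl q+\cl{q'},\qquad
\cl{q\cdot y}=\cl y+\eta\cl q,\qquad
\cl{g(y,\theta)}=\cl y\cl\theta.
\]
Moreover, $(1+\eta\zeta)^2=1$ for every $\zeta\in KO^1(Z)$.
\end{lemma}

\begin{proof}
It suffices to check the first two formulas on $S^3\times S^3$ and
$S^3\times S$. In each case the coefficient of the product of the two
generators lies in $KO^{-3}(\mathrm{pt})=0$. The other coefficients are found
by restricting to the factors, on which the map is the identity or the Hopf
map. The third formula holds by our choice of generators.

Every class in $K^1(Z)$ has square zero, since it is pulled back from a unitary
group, whose complex $K$-theory is torsion-free. So the complexification of
$\zeta^2$ vanishes. By the Bott exact sequence $\zeta^2$ is a multiple of
$\eta$. Hence $\eta^2\zeta^2=0$, which gives the last assertion.
\end{proof}

Applying these rules to (\ref{pinch}), we find
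\[
\cl f=\cl y+\eta\cl{g(y,t)\cdot o}\cl s
=\cl y\bigl(1+\eta^2\cl t\cl s\bigr).
\]
The class $\eta^2\cl t\cl s$ is the pullback of the non-zero element of
$\widetilde{KO}{}^0(S^2)=\Z/2$ under the collapse $\T^2\to S^2$. That element is
also the reduced class of the real bundle underlying the Hopf line bundle. Thus
\begin{equation}\label{classp}
\cl p=\cl y\,(1+\ell)\qquad\mbox{in $KO^2(S\times W)$.}
\end{equation}

We now regard $X$, $X'$ and $Q$ as bundles over $V$. Over the point
$0\in\T\subset V$ the clutching functions are equal to $1$. So the fibres of
$X$ and $X'$ over this point are both identified with
\[
Y=S\times W\times S,
\]
with coordinates $(y,m,x)$, and the fibre of $Q$ is identified with
$S\times S$. Let $\xi\in H^2(X;\Z)$ be the Chern class of the principal
$U$-bundle $P\to X$. It is pulled back from the corresponding class on $Q$,
which we also call $\xi$.

The next proposition is the main point. Roughly, it says that a map which
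pinches the sphere $y$ must pinch the sphere $x$ by the same amount.

\begin{proposition}\label{fibre}
Let $\phi:X\to Q$ be a map over $V$ with $\phi^*\xi=\xi$. Let
$(y_1,x_1):Y\to S\times S$ be its restriction to the fibre. Then
\[
\cl{y_1}\cl{x_1}-\cl y\cl x\in KO^4(Y)
\]
is pulled back from $S\times W$ by the projection $(y,m)$.
\end{proposition}

\begin{proof}
Let $X^D=Y\times D$ and $X^\circ=Y\times V^\circ$ be the parts of $X$ over $D$
and $V^\circ$. We extend the notation by writing $y_1:X\to S$ for the component
of $\phi$ in the base sphere of $Q$, and $x_1:X^\circ\to S$ for its component
in the fibre sphere.

Pull the $S^3$-bundle over $S\times V$ back to $Q$, and call the result $R$. It
has a tautological reduction to $U$, with Chern class $\xi$. In either
trivialization, the reduction over a point with fibre coordinate $x$ consists
of those $q$ with $q\cdot o=x$. Since $\phi^*\xi=\xi$, there is an isomorphism
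$\pr_Q^*R\to\phi^*R$ which respects the reductions. It is given by two maps
$\gamma:X^\circ\to S^3$ and $\gamma^D:X^D\to S^3$ satisfying
\begin{align}
x_1&=\gamma\cdot x&&\mbox{on $X^\circ$,}\label{reduction}\\
\gamma\,g(y,\theta)&=g(y_1,\theta)\,\gamma^D&&\mbox{on $X^\circ\cap X^D$.}
\label{gluing}
\end{align}
Let $\zeta\in KO^3(Y)$ be the restriction of $\cl\gamma$, and write
\[
\zeta=\zeta_0+\cl x\zeta_1,\qquad
\zeta_0\in KO^3(S\times W),\quad\zeta_1\in KO^1(S\times W).
\]
By (\ref{reduction}) and Lemma~\ref{rules} we have, on $Y$,
\begin{equation}\label{xone}
\cl{x_1}=\cl x(1+\eta\zeta_1)+\eta\zeta_0.
\end{equation}

The boundary of $V^\circ$ is a product of commutators, so the inclusion
$\T\to V^\circ$ becomes null-homotopic after one suspension. Consequently, in
the trivialization coming from $V^\circ$, the restriction of $\cl\gamma$ to
$Y\times\T$ is the pullback of $\zeta$. To pass to the trivialization coming
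from $D$ we substitute $g(y,\theta)\cdot x$ for $x$. This replaces $\cl x$ by
$\cl x+\eta\cl y\cl\theta$. In the latter trivialization, therefore,
\[
\cl\gamma=\zeta+\eta\cl y\zeta_1\cl\theta\qquad\mbox{on $Y\times\T$.}
\]
In the same trivialization $\cl{y_1}$ and $\cl{\gamma^D}$ are pulled back from
$Y$, since they extend over $Y\times D$. Apply Lemma~\ref{rules} to
(\ref{gluing}):
\[
\zeta+\eta\cl y\zeta_1\cl\theta+\cl y\cl\theta
=\cl{y_1}\cl\theta+\cl{\gamma^D}.
\]
The ring $KO^*(Y\times\T)$ is free over $KO^*(Y)$ on $1$ and $\cl\theta$.
Comparing the coefficients of $\cl\theta$ gives
\begin{equation}\label{yone}
\cl{y_1}=\cl y(1+\eta\zeta_1).
\end{equation}
Multiplying (\ref{xone}) by (\ref{yone}), and using $(1+\eta\zeta_1)^2=1$, we
obtain
\[
\cl{y_1}\cl{x_1}=\cl y\cl x+\eta\cl y(1+\eta\zeta_1)\zeta_0.
\]
The last term comes from $S\times W$.
\end{proof}

For the rest of this section $W$ is as in Theorem~\ref{distinct}.

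\begin{lemma}\label{normal}
Let $\Psi=(\phi,\rho):X\to Q\times W$ be a homotopy equivalence.
\begin{enumerate}
\item The restriction $\rho|_Y$ is homotopic to $A\circ\pr_W$ for some
diffeomorphism $A$ of $W$.
\item There is a diffeomorphism $\chi$ of $Q$ such that $\chi\circ\phi$ is
homotopic to a map satisfying the hypotheses of Proposition~\ref{fibre}.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi_1X=\pi_1W\times\pi_1V$. The first factor is nilpotent, and the
second has no non-trivial nilpotent normal subgroup. So $\Psi$ induces
automorphisms of the subgroup $\pi_1W$ and of the quotient $\pi_1V$. The first
assertion now follows from Malcev's theorem and the asphericity of $W$.

Next we show that $\Psi^*\xi=\pm\xi$. Let $a$ and $v$ be the generators of
$H^2(S;\Z)$ and $H^2(V;\Z)$, pulled back through $B$ to $X$. Since $g$ has
degree one, $c_2(P)=\pm av$. Therefore $H^*(X;\mathbb Q)$ is free over
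$\Lambda=H^*(W\times V;\mathbb Q)$ on $1,a,\xi,a\xi$, with relations
\[
a^2=0,\qquad\xi^2=\pm av.
\]
The subring $\Lambda$ is the cohomology of $\pi_1X$, so $\Psi^*$ preserves it.
Write $\Psi^*a=k\xi+la+b$ with $b\in\Lambda$. In its square, which is zero, the
coefficients of $a\xi$ and $a$ are $2kl$ and $\pm k^2v+2lb$. This forces $k=0$.
Thus $\Psi^*$ maps $H^*(B;\mathbb Q)$ into itself. As $\Psi^*$ is an
automorphism of integral cohomology, we get $\Psi^*\xi=\pm\xi+b'$ with
$b'\in H^2(B;\mathbb Q)$. The square of this class lies in $H^4(B;\mathbb Q)$,
so $b'=0$. The equality $\Psi^*\xi=\pm\xi$ holds integrally, because
$H_1(X;\Z)$, and hence $H^2(X;\Z)$, is torsion-free.

By the Dehn-Nielsen theorem, the automorphism of $\pi_1V$ is induced by a
diffeomorphism of $V$. Its product with the identity of $S$, or with a
reflection of $S$, has degree one. Principal $S^3$-bundles over $S\times V$ are
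classified by $c_2$. So this product lifts to a diffeomorphism $\chi_0$ of $Q$
which preserves $\xi$. The projection of $\chi_0^{-1}\circ\phi$ to $V$ is
homotopic to that of $X$, because $V$ is aspherical. Lifting the homotopy, we
deform $\chi_0^{-1}\circ\phi$ to a map over $V$. If this map sends $\xi$ to
$-\xi$, we compose it with the antipodal map on the fibres of
$Q\to S\times V$, which also changes the sign of $\xi$.
\end{proof}

Let $d=\dim W$. A closed spin manifold $N$ has a fundamental class $[N]$ in
$KO$-homology \cite{ABS}. Changing the orientation and the spin structure
multiplies this class by $\pm\lambda$, where $\lambda$ is a real line bundle.

Suppose that $N$ has dimension $d+6$ and that $(\phi,\rho):N\to Q\times W$ is a
map. After a homotopy $\phi$ is smooth. A regular fibre $N_0$ of $\phi$ has
framed normal bundle, so it inherits a spin structure. We define
\[
I(N,\phi,\rho)=\rho_*[N_0]\in KO_d(W),
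\]
and consider this class only up to sign. By bordism invariance it depends only
on the homotopy classes of $\phi$ and $\rho$. It does not change when $\phi$ is
composed with a diffeomorphism of $Q$. If $N$ is $X$ or $X'$ and $\phi$ is a map
over $V$, we may take for $N_0$ a regular fibre of the restriction
$(y_1,x_1):Y\to S\times S$. Then
\begin{equation}\label{formula}
I(N,\phi,\rho)=\pm(\rho|_Y)_*\bigl(\cl{y_1}\cl{x_1}\cap[Y]\bigr).
\end{equation}
Here the spin structure on $Y$ is the product of one on $W$ with those on the
two spheres. In particular, $[Y]$ pushes forward to zero in
$KO_*(S\times W)$, because the sphere $x$ bounds a ball.

Now suppose that $\psi:X\to X'$ is a diffeomorphism. The manifold $X$ is spin,
being the sphere bundle of a spin vector bundle over a spin manifold. Choose
spin structures on $X$ and $X'$ which correspond under $\psi$. They induce two
fundamental classes $[W]$ and $[W]'$ on $W$. Write
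\[
F=(\phi',\rho'),\qquad F\circ\psi=(\phi,\rho).
\]
The map $\phi'$ lies over $V$ and restricts to $(p,x)$ on $Y$, while
$\rho'|_Y=\pr_W$. Apply Lemma~\ref{normal} to $F\circ\psi$. We find
\begin{align*}
(1+\ell)\cap[W]'
&=\pm I(X',\phi',\rho')
&&\mbox{by (\ref{classp}) and (\ref{formula})}\\
&=\pm I(X,\chi\circ\phi,\rho)\\
&=\pm A_*(\pr_W)_*\bigl(\cl y\cl x\cap[Y]\bigr)
&&\mbox{by (\ref{formula}) and Proposition~\ref{fibre}}\\
&=\pm A_*[W].
\end{align*}
Since $A$ is a diffeomorphism, $A_*[W]$ is the fundamental class of a spin
structure on $W$. By Poincar\'e duality, $1+\ell=\pm\lambda$ for some real line
bundle $\lambda$. The class $1+\ell$ has rank one and trivial first
Stiefel-Whitney class. So the sign is positive and $\lambda$ is trivial. Hence
$\ell=0$, and Theorem~\ref{distinct} is proved.

\section{Homeomorphic Examples}

Theorems~\ref{stable} and~\ref{distinct} already contradict (\ref{cancel}), for
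instance when $W=\T^2$ and $u$ is the identity. To make $X$ and $X'$
homeomorphic, we choose $W$ so that topological surgery does not see the pinch.

\begin{proposition}\label{homeo}
Let $W$ be a nilmanifold of dimension at least four, and suppose that
$w_2(L)=0$. Then $X$ and $X'$ are homeomorphic.
\end{proposition}

\begin{proof}
We use three standard results.
\begin{enumerate}
\item The Whitehead group of a poly-$\Z$ group vanishes \cite{FH}.
\item Let $N$ be a compact connected manifold of dimension at least six, with
connected boundary and with $\pi_1\partial N\to\pi_1N$ bijective. Then a simple
homotopy equivalence from a manifold pair to $(N,\partial N)$, whose normal
invariant in $[N,\GTop]$ is trivial, is homotopic as a map of pairs to a
homeomorphism. This follows from the $\pi$-$\pi$ theorem and the $s$-cobordism
theorem; see \cite{Wall}, Theorem~3.3 and Chapter~10, and \cite{KS} for the
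topological category.
\item The space $\GTop$ is simply connected and has $\pi_2=\Z/2$. Its
localization at $2$ is a product of Eilenberg-MacLane spaces (\cite{KS},
\cite{MM}).
\end{enumerate}

Let $N=D^3\times W$. Coning in each fibre extends
$(y,m)\mapsto(p(y,m),m)$ to a homotopy equivalence of the pair
$(N,\partial N)$ with itself. It is simple, by the first result. It is a
fibrewise equivalence of disc bundles, so its normal invariant
\[
\nu\in[N,\GTop]=[W,\GTop]
\]
is, up to sign, the class of the trivial bundle with the fibre homotopy
trivialization $p$. This trivialization is pulled back from $\T^2$. Hence
$\nu=u^*\nu_0$ for some $\nu_0\in[\T^2,\GTop]=\Z/2$.

In particular $2\nu=0$, and it suffices to show that $\nu$ vanishes after
localizing at $2$. By the third result, a map to $\GTop_{(2)}$ is determined by
a list of cohomology classes. For $\nu_0$ the only one that can be non-zero
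lies in $H^2(\T^2;\Z/2)$. The generator of this group pulls back to
$w_2(L)=0$. Thus $\nu=0$.

By the second result, restricted to the boundary, $(y,m)\mapsto(p(y,m),m)$ is
homotopic to a homeomorphism of $S\times W$. The product of this homeomorphism
with the identity of $V$ pulls $P$ back to a bundle isomorphic to $P'$. It is
therefore covered by a homeomorphism $X'\to X$.
\end{proof}

\begin{proposition}\label{nil}
There are a ten-dimensional symplectic nilmanifold $W$ and a smooth map
$u:W\to\T^2$ such that $H_1(W;\Z)$ is torsion-free, $w_2(L)=0$, and
$\ell\neq0$.
\end{proposition}

\begin{proof}
Denote the standard one-forms on $\T^7$, as well as their integral cohomology
classes, by
$\alpha_0,\beta_0,\alpha_1,\beta_1,\alpha_2,\beta_2,\delta$. Put
$\omega_i=\alpha_i\beta_i$ and
\[
e_0=\omega_0-2\omega_1-2\omega_2,\qquad
e_1=8\alpha_0\alpha_1+\beta_1\delta,\qquad
e_2=8\alpha_0\alpha_2+\beta_2\delta.
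\]
Let $W\to\T^7$ be the principal $\T^3$-bundle with connection forms
$\mu_0,\mu_1,\mu_2$ satisfying $d\mu_i=e_i$. A principal torus bundle over a
torus is a nilmanifold \cite{PS}. The two-form
\[
\omega_W=4\mu_0\alpha_0+\mu_1\beta_1+\mu_2\beta_2
+\alpha_1\alpha_2+\beta_0\delta
\]
pairs off the ten members of a coframe, so it is non-degenerate. It is closed,
because
\[
d\omega_W=-8\alpha_0(\omega_1+\omega_2)
+8\alpha_0\omega_1+8\alpha_0\omega_2=0.
\]
The coefficients of $\alpha_0\beta_0$, $\beta_1\delta$ and $\beta_2\delta$ show
that $(e_0,e_1,e_2):H_2(\T^7;\Z)\to\Z^3$ is surjective. Hence
$H_1(W;\Z)=\Z^7$.

Let $u$ be the projection to the two coordinates belonging to $\alpha_0$ and
$\beta_0$. Since $e_0$ vanishes in $H^2(W;\Z)$, we have
\[
c_1(L)=\omega_0=2c,\qquad c=\omega_1+\omega_2.
\]
So $w_2(L)=0$.

We claim that $2c^2=4\omega_1\omega_2$ is non-zero in $H^4(W;\Z)$. Let
$\T^6\subset\T^7$ be the subtorus on which the coordinate belonging to $\delta$
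is zero, and let $W_0$ be its preimage in $W$. This is a tower of three circle
bundles, with Euler classes $e_0$, $8\alpha_0\alpha_1$ and $8\alpha_0\alpha_2$.
By the Gysin sequences, the kernel of
\[
H^4(\T^6;\Z/8)\longrightarrow H^4(W_0;\Z/8)
\]
is $e_0\cdot H^2(\T^6;\Z/8)$. Define a homomorphism
$r:H^4(\T^6;\Z/8)\to\Z/8$ by
\[
r(\omega_1\omega_2)=1,\qquad r(\omega_0\omega_1)=r(\omega_0\omega_2)=2,
\]
and by $r=0$ on the remaining monomials of the standard basis. Then
$r(e_0\omega_0)=-8=0$ and $r(e_0\omega_1)=r(e_0\omega_2)=2-2=0$. The product of
$e_0$ with any other basis monomial of degree two contains no term
$\omega_i\omega_j$. So $r$ vanishes on the kernel. But
$r(4\omega_1\omega_2)=4\neq0$, which proves the claim.

The square root $c$ of $L$ gives $L_{\mathbb R}$ a spin structure. On
$B\mathrm{Spin}(2)$ the stable characteristic class
$\frac12p_1\in H^4(B\mathrm{Spin};\Z)$ is twice the square of the generator.
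So $\frac12p_1(L_{\mathbb R})=2c^2\neq0$. By the same formula, $\frac12p_1$
vanishes for every spin structure on a trivial bundle, because such a structure
is stably given by a square root $c'$ of the trivial line bundle, and $2c'=0$.
Hence $L_{\mathbb R}$ is not stably trivial, that is, $\ell\neq0$.
\end{proof}

\begin{theorem}\label{main}
For every $n\geq4$ there are closed connected symplectic $2n$-manifolds $X$ and
$X'$ which are homotopy equivalent and not diffeomorphic, and for which
\[
X\times S^2\sim X'\times S^2.
\]
For every $n\geq8$ they can be chosen to be homeomorphic.
\end{theorem}

\begin{proof}
For the first statement take $W=\T^{2n-6}$, with $u$ the projection to two
coordinates. Then $w_2(L)\neq0$, so $\ell\neq0$, and Theorems~\ref{stable}
and~\ref{distinct} apply. For the second, multiply the nilmanifold of
Proposition~\ref{nil} by $\T^{2n-16}$, and use Proposition~\ref{homeo} as well.
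\end{proof}

\end{document}
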